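\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Constant vector fields and plus-one generated arrangements of hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Abe's theorem that a free arrangement with one hyperplane removed is free or strictly plus-one generated. The additional generator is written down directly, by expanding a multiple of a constant vector field in a basis. The proof uses only the definitions and unique factorization of polynomials. The same vector fields shorten the proof of Abe's theorem on adding a hyperplane.
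\end{abstract}

\section{Introduction}

We begin with the notation needed for the statements. Let $V$ be an $\ell$-dimensional vector space over an arbitrary field $\K$, with coordinate ring $S=\K[x_1,\ldots,x_\ell]$. We grade $\Der S=\bigoplus_i S\partial_{x_i}$ by $\deg\partial_{x_i}=0$. Let $\A$ be an \textbf{arrangement}, that is, a finite set of hyperplanes $L=\ker\alpha_L$ with $\alpha_L\in V^*$. Its \textbf{logarithmic derivation module} is
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_L)\in S\alpha_L\ \mbox{for all}\ L\in\A\}.
$$
When this module has a homogeneous basis of degrees $d_1,\ldots,d_\ell$, the arrangement is called \textbf{free} with $\exp(\A)=(d_1,\ldots,d_\ell)$. Throughout, we fix $H\in\A$ and put
$$
\A':=\A\setminus\{H\},\qquad \A^H:=\{L\cap H\mid L\in\A'\},\qquad d:=|\A'|-|\A^H|.
$$

\begin{define}[\cite{A}]
An arrangement is \textbf{strictly plus-one generated} with \textbf{exponents} $(e_1,\ldots,e_\ell)$ and \textbf{level} $e$ if its logarithmic derivation module $D$ has a minimal free resolution
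$$
0\rightarrow S[-e-1]\rightarrow S[-e]\oplus\bigoplus_{i=1}^\ell S[-e_i]\rightarrow D\rightarrow 0
$$
in which the component $S[-e-1]\rightarrow S[-e]$ is nonzero.
\end{define}

Our purpose is to give an elementary proof of the main theorem of \cite{A}.

\begin{theorem}[\cite{A}, Theorem 1.4]
If $\A$ is free with $\exp(\A)=(d_1,\ldots,d_\ell)$, then $\A'$ is either free, or strictly plus-one generated with exponents $(d_1,\ldots,d_\ell)$ and level $d$.
\label{del}
\end{theorem}

We know of three earlier proofs. In each, the main step is to find a derivation $\varphi\in D(\A')\setminus D(\A)$ of degree $d$, after which a lemma of Terao gives $D(\A')=D(\A)+S\varphi$. Each obtains $\varphi$ from a surjectivity theorem. The original proof in \cite{A} passes to a multiarrangement on $H$ and applies Ziegler's restriction theorem \cite{Z1}, which rests on Saito's criterion for multiarrangements. It also uses a replacement result from \cite{AT}. Abe and Denham (\cite{AD}, Theorem 3.9), who extend the theorem to multiarrangements, use the surjectivity of the restriction of logarithmic $(\ell-1)$-forms. Abe (\cite{A2}, \S4) uses the right exactness of his $B$-sequence. These last two facts are proved by localization, induction on the dimension, and the vanishing of sheaf cohomology on projective space.

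No such theorem is needed here, because $\varphi$ is given by a formula. Let $\alpha_H=x_1$, let $Q$ and $P$ be defining polynomials of $\A$ and $\A^H$, and let $\theta_1,\ldots,\theta_\ell$ be a basis for $D(\A)$. If $Q\partial_{x_1}=\sum_i g_i\theta_i$, then one may take
$$
\varphi=\frac{1}{x_1}\sum_{i=1}^\ell \frac{g_i|_{x_1=0}}{P}\,\theta_i .
$$
The division by $P$ is possible simply because two distinct hyperplanes span $V$, and the division by $x_1$ follows from it. We use no multiarrangements, determinants, differential forms or sheaves, and no result is quoted without proof in the arguments.

Constant vector fields also replace the computation with Betti numbers and Chern classes in the proof of the companion result on addition.

\begin{theorem}[\cite{A}, Theorem 1.9]
Let $\ell\ge3$. If $\A'$ is free with exponents $d_1\le\cdots\le d_\ell$ and $d\ge d_{\ell-2}$, then $\A$ is either free, or strictly plus-one generated with exponents $(d_1,\ldots,d_{\ell-2},d_{\ell-1}+1,d_\ell+1)$ and level $d_{\ell-1}+d_\ell-d$.
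\label{add}
\end{theorem}

The article is arranged in the following way. Terao's lemma is recalled, with its proof, in \S2. The derivation $\varphi$ is constructed in \S3, and the two theorems are deduced in \S4. An example is worked out in \S5.

\section{Preliminaries}

Write $\alpha:=\alpha_H$. A bar denotes the image in the polynomial ring $\overline S:=S/S\alpha$, and $\equiv$ denotes congruence modulo $\alpha$. For each $X\in\A^H$ choose $L_X\in\A'$ with $L_X\cap H=X$, and define $Q$, $P$ and $B$ by
$$
Q:=\prod_{L\in\A}\alpha_L,\qquad P:=\prod_{X\in\A^H}\alpha_{L_X},\qquad Q=\alpha PB.
$$
Then $\deg B=d$, and $\alpha$ divides neither $P$ nor $B$. The linear forms $\overline{\alpha_{L_X}}$ define distinct hyperplanes of $H$, so they are pairwise coprime in $\overline S$.

\begin{lemma}[Terao \cite{T}; see also \cite{OT}, Proposition 4.41]
Every $\theta\in D(\A')$ satisfies $\theta(\alpha)\in(\alpha,B)$.
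\label{B}
\end{lemma}

\noindent
\textbf{Proof}.
Fix $X\in\A^H$ and put $\beta:=\alpha_{L_X}$. Let $B_X$ be the product of the $\alpha_L$ over all $L\in\A'\setminus\{L_X\}$ containing $X$. With the Euler derivation $\theta_E=\sum_i x_i\partial_{x_i}$, set $\eta:=\theta-(\theta(\beta)/\beta)\theta_E\in D(\A')$, so that $\eta(\beta)=0$. For each $L$ as above, $\alpha$ is a linear combination of $\beta$ and $\alpha_L$, whence $\alpha_L\mid\eta(\alpha)$. Thus $B_X$ divides $\eta(\alpha)$, and $\eta(\alpha)\equiv\theta(\alpha)$. The $\overline{B_X}$ are pairwise coprime with product $\overline B$, so $\overline B$ divides $\overline{\theta(\alpha)}$.
\owari

\section{The constant vector field trick}

For $w\in V$, let $\partial_w$ be the constant vector field with $\partial_w(\beta)=\beta(w)$ for $\beta\in V^*$. For every $L\in\A$ we have
\begin{equation}
(Q/\alpha_L)\,\partial_w\in D(\A)\qquad\mbox{if}\ w\in L,
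\label{const}
\end{equation}
since this derivation kills $\alpha_L$ and is divisible by all the other defining forms.

\begin{prop}
If $\A$ is free, then there is a homogeneous $\varphi\in D(\A')$ of degree $d$ with $\varphi(\alpha)\equiv B$.
\label{key}
\end{prop}

\noindent
\textbf{Proof}.
Let $\theta_1,\ldots,\theta_\ell$ be a homogeneous basis for $D(\A)$ with $\deg\theta_i=d_i$. Choose $v\in V$ with $\alpha(v)=1$, and expand $Q\partial_v\in D(\A)$ as
$$
Q\partial_v=\sum_i g_i\theta_i .
$$
Let $L\in\A'$. Since $v\in V=H+L$, (\ref{const}) gives $Q\partial_v\in\alpha D(\A)+\alpha_LD(\A)$. Comparing coefficients in the basis, we get $g_i\in(\alpha,\alpha_L)$. So $\overline{g_i}$ is divisible by every $\overline{\alpha_L}$, and hence by $\overline P$. Write $g_i=Pf_i+\alpha h_i$ with $f_i\in S_{d+1-d_i}$ and $h_i\in S$. The expansion becomes
\begin{equation}
P\sum_i f_i\theta_i=\alpha\Bigl(PB\,\partial_v-\sum_i h_i\theta_i\Bigr).
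\label{id}
\end{equation}
As $\alpha\nmid P$, we have $\sum_i f_i\theta_i=\alpha\varphi$ for some $\varphi\in\Der S$ of degree $d$. For $L\in\A'$, the form $\alpha_L$ divides $\alpha\varphi(\alpha_L)$, hence $\varphi(\alpha_L)$. Thus $\varphi\in D(\A')$. Finally, cancel $\alpha$ in (\ref{id}) and apply both sides to $\alpha$. Since $\theta_i(\alpha)\equiv0$, this gives $P\varphi(\alpha)\equiv PB$, that is, $\varphi(\alpha)\equiv B$.
\owari

\begin{rem}
The divisibility of $\overline{g_i}$ by $\overline P$ is known in the language of forms. If $\omega_1,\ldots,\omega_\ell$ are the logarithmic $1$-forms dual to the $\theta_i$, then $g_i=Q\langle\partial_v,\omega_i\rangle$, and the divisibility is a form of Ziegler's strong preparation lemma (\cite{Z2}, Theorem 5.1; see also \cite{AD}, \S3). Abe and Murai prove it by an argument dual to ours (\cite{AM}, Lemma 2.2), and the $\overline{f_i}$ generate their residue ideal. The point of the proof above is that, through (\ref{id}), this divisibility alone produces $\varphi$.
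\end{rem}

\section{Proofs of main results}

Once $\varphi$ is available, the generators and the relation are found as in \cite{A}.
\medskip

\noindent
\textbf{Proof of Theorem \ref{del}}.
Keep the notation of the preceding proof, so that $\alpha\varphi=\sum_i f_i\theta_i$. If $\theta\in D(\A')$, then $\theta(\alpha)\equiv cB$ for some $c\in S$ by Lemma \ref{B}, and so $\theta-c\varphi\in D(\A)$. Hence $\varphi,\theta_1,\ldots,\theta_\ell$ generate $D(\A')$.

Suppose that $c\varphi+\sum_i c_i\theta_i=0$ with $c,c_i\in S$. Applying this to $\alpha$ gives $cB\equiv0$, so $c=a\alpha$ with $a\in S$. Then $c_i=-af_i$ by the independence of the $\theta_i$. Therefore
$$
0\rightarrow S[-d-1]\xrightarrow{(\alpha,-f_1,\ldots,-f_\ell)} S[-d]\oplus\bigoplus_{i=1}^\ell S[-d_i]\rightarrow D(\A')\rightarrow0
$$
is exact. If some $f_k$ is a nonzero constant, then the relation eliminates $\theta_k$, and $D(\A')$ is free with basis $\{\varphi\}\cup\{\theta_i\}_{i\ne k}$. Otherwise the resolution is minimal. Since $\alpha\neq0$, the arrangement $\A'$ is then strictly plus-one generated with exponents $(d_1,\ldots,d_\ell)$ and level $d$.
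\owari
\medskip

For the addition we use the same generators as \cite{A}. What changes is the proof that the polynomials $\overline{b_i}$ below have no common factor.
\medskip

\noindent
\textbf{Proof of Theorem \ref{add}}.
A single hyperplane is free, so let $\A'\ne\emptyset$. Now let $\theta_1,\ldots,\theta_\ell$ be a homogeneous basis for $D(\A')$ with $\deg\theta_i=d_i$. By Lemma \ref{B}, $\theta_i(\alpha)\equiv b_iB$ with $b_i\in S_{d_i-d}$. Hence
\begin{equation}
\sum_i c_i\theta_i\in D(\A)\iff\sum_i c_ib_i\equiv0.
\label{syz}
\end{equation}
For $X\in\A^H$, choose $w\in L_X$ with $\alpha(w)=1$. By (\ref{const}) for $\A'$, the derivation $(PB/\alpha_{L_X})\partial_w$ lies in $D(\A')$, and it sends $\alpha$ to $(P/\alpha_{L_X})B$. So the ideal $(\overline{b_1},\ldots,\overline{b_\ell})$ contains all the $\overline{P/\alpha_{L_X}}$. Their greatest common divisor is $1$, hence so is that of the $\overline{b_i}$.

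If some $b_k$ is a nonzero constant, then (\ref{syz}) shows that $\alpha\theta_k$ and the $\theta_i-(b_i/b_k)\theta_k$ with $i\ne k$ form a basis for $D(\A)$. Otherwise $b_1=\cdots=b_{\ell-2}=0$, because $d\ge d_{\ell-2}$. Then $\overline{b_{\ell-1}}$ and $\overline{b_\ell}$ are coprime nonunits, so both are nonzero of positive degree. By (\ref{syz}), $D(\A)=F+S\psi$, where $F$ is the free module with basis $\theta_1,\ldots,\theta_{\ell-2},\alpha\theta_{\ell-1},\alpha\theta_\ell$, and
$$
\psi:=b_\ell\theta_{\ell-1}-b_{\ell-1}\theta_\ell,\qquad \deg\psi=d_{\ell-1}+d_\ell-d.
$$
Since $c\psi\in F$ only if $\alpha\mid c$, every relation among these generators is a multiple of $\alpha\psi-b_\ell(\alpha\theta_{\ell-1})+b_{\ell-1}(\alpha\theta_\ell)=0$. Its three coefficients have positive degree, so it gives the required minimal resolution.
\owari

\section{An example}

We finish by carrying out the construction of \S3 in a small case.

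\begin{example}
Let $Q=xyz(y-x)(z-x)$ and $\alpha=x$. Take $P=(y-x)(z-x)$ and $B=yz$. The module $D(\A)$ has the basis $\theta_1=\theta_E$, $\theta_2=y(y-x)\partial_y$, $\theta_3=z(z-x)\partial_z$, and
$$
Q\partial_x=yz(y-x)(z-x)\,\theta_1-yz(z-x)\,\theta_2-yz(y-x)\,\theta_3 .
$$
Setting $x=0$ in the coefficients and dividing by $\overline P=yz$, we get $(f_1,f_2,f_3)=(yz,-z,-y)$. Thus
$$
\varphi=\frac{yz\,\theta_1-z\,\theta_2-y\,\theta_3}{x}=yz(\partial_x+\partial_y+\partial_z).
$$
No $f_i$ is constant, so $\A'$ is strictly plus-one generated with exponents $(1,2,2)$ and level $2$.
\end{example}

\begin{thebibliography}{9}

\bibitem{A}
T. Abe, Plus-one generated and next to free arrangements of hyperplanes.
\textit{Int. Math. Res. Not.} \textbf{2021}, no.~12, 9233--9261. Numbering as in arXiv:1808.04697.

\bibitem{A2}
T. Abe, Addition-deletion theorems for the Solomon-Terao polynomials and $B$-sequences of hyperplane arrangements. arXiv:2305.10283.

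\bibitem{AD}
T. Abe and G. Denham, Deletion-restriction for logarithmic forms on multiarrangements.
\textit{Adv. in Appl. Math.} \textbf{179} (2026), 103114. Numbering as in arXiv:2203.04816.

\bibitem{AM}
T. Abe and S. Murai, Residue ideals of hyperplane arrangements. arXiv:2606.16091.

\bibitem{AT}
T. Abe and H. Terao, Multiple addition, deletion and restriction theorems for hyperplane arrangements. arXiv:1801.01790.

\bibitem{OT}
P. Orlik and H. Terao, \textit{Arrangements of hyperplanes}.
Grundlehren Math. Wiss. \textbf{300}, Springer-Verlag, Berlin, 1992.

\bibitem{T}
H. Terao, Arrangements of hyperplanes and their freeness I, II.
\textit{J. Fac. Sci. Univ. Tokyo} \textbf{27} (1980), 293--320.

\bibitem{Z1}
G. M. Ziegler, Multiarrangements of hyperplanes and their freeness.
In \textit{Singularities (Iowa City, IA, 1986)}, Contemp. Math. \textbf{90}, Amer. Math. Soc., 1989, 345--359.

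\bibitem{Z2}
G. M. Ziegler, Combinatorial construction of logarithmic differential forms.
\textit{Adv. Math.} \textbf{76} (1989), 116--154.

\end{thebibliography}

\end{document}
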